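\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\mc{\mathcal}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Intersecting Families of Independent Sets:\\ the Holroyd--Talbot Conjecture up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph, let $\mu$ be the least size of a maximal independent set. Holroyd and Talbot conjectured that when $\mu\geq 2r$ no intersecting family of independent $r$-sets is larger than the largest star. Borg extended the conjecture to all hereditary families.

We prove both conjectures up to an absolute constant factor, for every $r$ and throughout the range $\mu\geq 2r$. The factor is $1+o(1)$ when $(\mu-2r)/\sqrt r\to\infty$, and it is bounded precisely when $\mu\geq 2r-O(\sqrt r)$. We also give versions for cross-intersecting families and for weighted families.
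\end{abstract}

\section{Introduction}
Call a family of sets \emph{intersecting} if $A\cap B\neq\emptyset$ for all members $A$ and $B$. The simplest examples are the \emph{stars}, obtained by taking every available set through a fixed point. When all the $r$-subsets of a large enough set are available, stars cannot be beaten.

\begin{theorem}[Erd\H os, Ko and Rado \cite{EKR}]
\label{EKRthm}
If $n\geq 2r$ then an intersecting family of $r$-subsets of an $n$-set has at most $\binom{n-1}{r-1}$ members.
\end{theorem}

Talbot \cite{TAL}, answering a question of Holroyd and Johnson, showed that stars remain optimal among the $k$-separated $r$-sets on a circle. These are the independent $r$-sets of the $k$th power of a cycle, while Theorem \ref{EKRthm} concerns the independent $r$-sets of a graph with no edges. One would like a theorem that applies to every graph.

It is convenient to be more general. A family $\HH$ of subsets of a finite set $V$ is \emph{hereditary} if it is closed under taking subsets, as the independent sets of a graph are. For non-empty $\HH$ let $\mu(\HH)$ be the least size of a maximal member. We write $\HH^{(r)}$ for the family of members of size $r$, and
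\[
\HH^{(r)}_v=\{A\in\HH^{(r)}:v\in A\},\qquad s_r(\HH)=\max_{v\in V}|\HH^{(r)}_v|.
\]
The following was conjectured for graphs by Holroyd and Talbot, and in general by Borg.

\begin{conjecture}[Holroyd and Talbot \cite{HT}, Borg \cite{BOR}]
\label{HTcon}
Let $r\geq1$ and let $\HH$ be hereditary with $\mu(\HH)\geq 2r$. If $\A\subseteq\HH^{(r)}$ is intersecting then $|\A|\leq s_r(\HH)$.
\end{conjecture}

Earlier work, which is surveyed in \cite{HUR}, either restricts the structure of $\HH$ or requires $\mu(\HH)$ to be much larger than $2r$. Hurlbert and Kamat \cite{HK} settled the case of chordal graphs with an isolated vertex, and Woodroofe \cite{WOO} that of sequentially Cohen--Macaulay near-cones (see also \cite{BW}). For arbitrary $\HH$, Borg \cite{BOR} proved the conjecture when $\mu(\HH)$ is at least of order $r^3$, and Kupavskii \cite{KUP} lowered this requirement to one that is almost linear in $r$.

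At the conjectured threshold the trivial bound is $|\A|\leq r\,s_r(\HH)$. Chang, Liu and Liu \cite{CLL} have recently proved Chv\'atal's conjecture \cite{CHV}, which says that a star is a largest intersecting subfamily of a hereditary family when sets of all sizes are counted. Applied to the members of $\HH$ of size at most $r$, their theorem gives $|\A|=O(\sqrt r\,)s_r(\HH)$. The loss arises because about $\sqrt r$ of the lower levels may each be nearly as large as level $r$.

Our main result, Theorem \ref{main}, removes the dependence on $r$. There is an absolute constant $C$ such that, under exactly the hypotheses of Conjecture \ref{HTcon},
\[
|\A|\leq C\,s_r(\HH).
\]
We do not obtain $C=1$, so we do not prove the conjecture itself. The proof holds a random set of points in reserve. The remaining points are treated by the spectral argument with which Ellis, Filmus and Friedgut \cite{EFF} simplified the work of \cite{CLL}. The reserved points are treated by a sampling algorithm, which we analyse using an inequality of Schramm and Steif \cite{SS} from the theory of noise sensitivity.

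Section 2 contains this proof, which also applies to \emph{cross-intersecting} families, that is, pairs $\A,\B$ such that every member of $\A$ meets every member of $\B$. In Section 3 we show that the factor is $1+O(K^{-1/3})$ when $\mu\geq 2r+K\sqrt r$. When $\mu=2r-K\sqrt r$ it is bounded in terms of $K$, but tends to infinity with $K$, even for graphs. Section 4 treats weighted families and unions of levels.

\section{The Erd\H os-Ko-Rado bound for hereditary families}

Throughout, $r$ is a positive integer.

\begin{theorem}
\label{main}
There is an absolute constant $C$ with the following property. Let $\HH$ be a hereditary family on $V$ with $\mu(\HH)\geq 2r$, and let $s=s_r(\HH)$.
\begin{itemize}
\item[(a)] If $\A\subseteq\HH^{(r)}$ is intersecting then $|\A|\leq Cs$.
\item[(b)] If $\A,\B\subseteq\HH^{(r)}$ are cross-intersecting then $\sqrt{|\A||\B|}\leq Cs$.
\item[(c)] For any non-empty $\A\subseteq\HH^{(r)}$, a uniformly random subset of $V$ contains a member of $\A$ with probability at least $1-2Cs/|\A|$.
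\end{itemize}
\end{theorem}

Part (c) resembles the spread lemma of \cite{ALWZ,FKNP}, but there is no loss in the density of the random set. The density $1/2$ cannot be replaced by a smaller constant, as one sees by taking all $r$-subsets of each of a fixed number of disjoint $2r$-sets and letting $r\to\infty$.

We deduce Theorem \ref{main} from an inequality with free parameters. Let $n\geq r$ and $0\leq h\leq k$ be integers, and let $0<q<1$. Take independent binomial random variables
\[
B_1\sim\mathrm{Bin}(r,q),\qquad B_2\sim\mathrm{Bin}(n-r,q),\qquad B_3\sim\mathrm{Bin}(2k,1/2),
\]
and define
\begin{align*}
P&=\PP(B_1\leq h,\ B_1+B_2\geq 2k,\ B_3\geq h),\\
L&=\frac{1}{k-h+1}\sum_{l=1}^{r-1}\binom{n-1}{l-1}\Big/\binom{n-1}{r-1}.
\end{align*}

\begin{theorem}
\label{general}
Let $\HH$ be a hereditary family on $V$ with $\mu(\HH)\geq n$, and let $s=s_r(\HH)$. Let $\A,\B\subseteq\HH^{(r)}$ be cross-intersecting (either may be empty), and let $p$ be the probability that a uniformly random subset of $V$ contains a member of $\A$. Then
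\[
P\big((1-p)^2|\A|+p^2|\B|\big)\leq 2p(1-p)s\left(\sqrt{1+L}+\frac{\sqrt{2q}}{1-q}\right)^2.
\]
\end{theorem}

We first outline the argument for $n=2r$.

The spectral method applies to weight functions that decrease as sets grow, and the indicator of a single level is not such a function. So we split $V$ at random into a reserve $X$ and a remainder $Z$, and give each $S\subseteq Z$ a weight equal to the number of ways of completing it, inside $X$, to a member of $\HH^{(r)}$. This spreads level $r$ over about $\sqrt r$ levels of $2^Z$. We can then modify the weights to make them decreasing, at the cost of only a constant factor.

The price is that a set $S$ no longer determines membership of $\A$. We therefore expose a random subset $u$ of $X$, and for each $S$ we try to draw a uniformly random completion of $S$ from inside $u$. This can be done with probability at least $1/2$. For each fixed $u$, the spectral method bounds the weight of those $S$ that are completed to a member of $\A$.

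That bound is useful unless exposing $u$ has already made it almost certain that a random set contains a member of $\A$. Such sets $u$ are rare, but we must rule out the possibility that the successful draws are concentrated on them. Our sampling algorithm inspects a point at most twice as often as that point lies in a uniform completion. The total weight of the inspections of any point is thus at most $2s$, and the Schramm--Steif inequality then gives the estimate that we need.

We use the Fourier expansion $f=\sum_T\hat f(T)\chi_T$ of a real function on a power set, where $\chi_T(x)=(-1)^{|T\cap x|}$. Norms of such functions are $L^2$ norms for the uniform measure.

\begin{proof}[Proof of Theorem \ref{general}]
For $x\subseteq V$ let $f(x)=1$ if $x$ contains a member of $\A$, and let $f(x)=0$ otherwise. Then
\[
\E f=p,\qquad \sum_{T\neq\emptyset}\hat f(T)^2=p(1-p).
\]
Since $\A$ and $\B$ are cross-intersecting, $f(x)=0$ whenever $x$ is disjoint from a member of $\B$.

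Fix $X\subseteq V$ for the moment and put $Z=V\setminus X$. Let $\G$ consist of all subsets of those $M\in\HH$ that satisfy $|M\cap X|\geq 2k$. For $S\subseteq Z$ let
\[
\G(S)=\{Y\subseteq X:S\cup Y\in\G\}.
\]
This family is hereditary. If $S\cup Y\subseteq M$ with $M$ as above, then $Y\subseteq M\cap X\in\G(S)$. Hence $\mu(\G(S))\geq 2k$ whenever $S\in\G$. Define $w(S)=0$ if $|S|>r$, and otherwise
\[
w(S)=\frac{1}{k-h+1}\sum_{j=h}^{k}\left|\G(S)^{(\min\{j,\,r-|S|\})}\right|.
\]
We call a function $w$ on $2^Z$ \emph{decreasing} if $w(S)\geq w(S')$ whenever $S\subseteq S'$.

We require four lemmas, whose proofs appear at the end of the section.

\begin{lemma}
\label{weights}
The function $w$ is decreasing, and for every $v\in Z$
\[
\sum_{S\ni v}w(S)\leq(1+L)|\HH^{(r)}_v|.
\]
\end{lemma}

\begin{lemma}
\label{spectral}
Let $w$ be any non-negative decreasing function on $2^Z$, and let $s'\geq0$ satisfy $\sum_{S\ni v}w(S)\leq s'$ for all $v\in Z$. Let $\phi:2^Z\to\{0,1\}$ have mean $\theta$, and put
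\begin{align*}
\U^+&=\{S\subseteq Z:\phi(z)=1\text{ whenever }S\subseteq z\},\\
\U^-&=\{S\subseteq Z:\phi(z)=0\text{ whenever }S\cap z=\emptyset\}.
\end{align*}
Then
\[
(1-\theta)^2\sum_{S\in\U^+}w(S)+\theta^2\sum_{S\in\U^-}w(S)\leq 2s'\theta(1-\theta).
\]
\end{lemma}

In the next two lemmas an \emph{algorithm} receives a uniformly random set $u\subseteq X$. It learns about $u$ only by \emph{querying} points $v$, one at a time, to find out whether $v\in u$. It may also use randomness of its own, independent of $u$. Its \emph{run} consists of this randomness together with the queries and their answers.

\begin{lemma}
\label{sampler}
Let $\K$ be a non-empty hereditary family on $X$, and let $m,y$ be integers with $\mu(\K)\geq m\geq y\geq0$. There is an algorithm that either fails or outputs a member of $\K^{(y)}$ contained in $u$, such that
\begin{itemize}
\item[(a)] each member of $\K^{(y)}$ is output with probability $\PP(\mathrm{Bin}(m,1/2)\geq y)/|\K^{(y)}|$;
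\item[(b)] each $v\in X$ is queried with probability at most $2|\K^{(y)}_v|/|\K^{(y)}|$.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{reveal}
Suppose that an algorithm queries each $v\in X$ with probability $\delta(v)$, and let $E$ be an event determined by its run. If $d\geq1$ and $\psi=\sum_{|T|=d}\hat\psi(T)\chi_T$ is a function on $2^X$, then
\[
\big(\E[\psi(u)\one_E]\big)^2\leq\PP(E)\sum_{|T|=d}\hat\psi(T)^2\sum_{v\in T}\delta(v).
\]
\end{lemma}

Let $\mc{S}$ be the family of all $S\subseteq Z$ such that $S\in\G$ and $r-h\leq|S|\leq r$. For these sets we have
\[
w(S)=|\G(S)^{(r-|S|)}|>0.
\]
For each $S\in\mc{S}$ take the algorithm of Lemma \ref{sampler} with $\K=\G(S)$, $m=2k$ and $y=r-|S|$. Let $\delta_S(v)$ be the probability that it queries $v$. By Lemma \ref{sampler}(b), every $v\in X$ satisfies
\begin{equation}
\label{queries}
\sum_{S\in\mc{S}}w(S)\delta_S(v)\leq 2|\HH^{(r)}_v|\leq 2s.
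\end{equation}

We run each algorithm twice, once on $u$ and once on $X\setminus u$. Let $E_S^+$ be the event that the first run outputs a set $Y$ with $S\cup Y\in\A$. Let $E_S^-$ be the event that the second run outputs a set $Y$ with $S\cup Y\in\B$. Our aim is to bound
\[
Q=\sum_{S\in\mc{S}}w(S)\big((1-p)^2\,\PP(E_S^+)+p^2\,\PP(E_S^-)\big).
\]
Let $g(u)$ be the average of $f(u\cup z)$ over all $z\subseteq Z$. Then
\[
g=p+\sum_{d\geq1}g_d,\qquad\text{where}\quad g_d=\sum_{T\subseteq X,\ |T|=d}\hat f(T)\chi_T.
\]
Writing $1-p=(1-g)+(g-p)$ and $p=g-(g-p)$, we obtain $Q=Q_0+\sum_{d\geq1}Q_d$, where
\begin{align*}
Q_0&=\sum_{S\in\mc{S}}w(S)\Big((1-p)\,\E[(1-g)\one_{E_S^+}]+p\,\E[g\one_{E_S^-}]\Big),\\
Q_d&=\sum_{S\in\mc{S}}w(S)\Big((1-p)\,\E[g_d\one_{E_S^+}]-p\,\E[g_d\one_{E_S^-}]\Big).
\end{align*}

We begin with $Q_0$. For fixed $u$, the function $\phi(z)=f(u\cup z)$ has mean $g(u)$. In the notation of Lemma \ref{spectral}, the event $E_S^+$ implies $S\in\U^+$, and the event $E_S^-$ implies $S\in\U^-$. By Lemma \ref{weights} we may apply Lemma \ref{spectral} with $s'=(1+L)s$. Taking expectations gives
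\begin{align*}
\sum_{S\in\mc{S}}w(S)\Big(\E[(1-g)^2\one_{E_S^+}]+\E[g^2\one_{E_S^-}]\Big)&\leq 2(1+L)s\,\E[g(1-g)]\\
&\leq 2(1+L)s\,p(1-p).
\end{align*}
So by the Cauchy--Schwarz inequality
\begin{equation}
\label{Qzero}
Q_0\leq\sqrt{Q}\,\sqrt{2(1+L)s\,p(1-p)}.
\end{equation}

Now fix $d\geq1$ and put
\[
\kappa_S=\sum_{T\subseteq X,\ |T|=d}\hat f(T)^2\sum_{v\in T}\delta_S(v).
\]
By (\ref{queries}) we have $\sum_{S\in\mc{S}}w(S)\kappa_S\leq 2sd\|g_d\|^2$. A query to $X\setminus u$ is equivalent to a query to $u$, so Lemma \ref{reveal} applies to both runs. Together with the Cauchy--Schwarz inequality it yields
\begin{align}
\nonumber
Q_d&\leq\sum_{S\in\mc{S}}w(S)\Big((1-p)\sqrt{\PP(E_S^+)}+p\sqrt{\PP(E_S^-)}\Big)\sqrt{\kappa_S}\\
\label{Qd}
&\leq\sqrt{Q}\,\Big(2\sum_{S\in\mc{S}}w(S)\kappa_S\Big)^{1/2}\leq 2\sqrt{Q}\,\sqrt{sd}\,\|g_d\|.
\end{align}
Adding (\ref{Qzero}) and (\ref{Qd}) over all $d$, we find that for every $X$
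\begin{equation}
\label{fixedX}
\sqrt Q\leq\sqrt{2(1+L)s\,p(1-p)}+2\sqrt s\sum_{d\geq1}\sqrt d\,\|g_d\|.
\end{equation}

Finally we choose $X$ at random, including each point of $V$ independently with probability $q$. Then $\E_X\|g_d\|^2=q^d\sum_{|T|=d}\hat f(T)^2$, and so
\[
\E_X\Big(\sum_{d\geq1}\sqrt d\,\|g_d\|\Big)^2\leq\Big(\sum_{d\geq1}dq^d\Big)\sum_{d\geq1}q^{-d}\,\E_X\|g_d\|^2=\frac{q\,p(1-p)}{(1-q)^2}.
\]
Hence (\ref{fixedX}) and Minkowski's inequality give
\begin{equation}
\label{upper}
\E_XQ\leq 2p(1-p)s\left(\sqrt{1+L}+\frac{\sqrt{2q}}{1-q}\right)^2.
\end{equation}

For a lower bound, call $A\in\HH^{(r)}$ \emph{good} if $A\in\G$ and $|A\cap X|\leq h$. Since $A$ lies in a member of $\HH$ of size $n$, it is good with probability at least $\PP(B_1\leq h,\ B_1+B_2\geq2k)$. If $A$ is good then $S=A\cap Z$ belongs to $\mc{S}$, and by Lemma \ref{sampler}(a) each run of the algorithm for $S$ outputs $A\cap X$ with probability at least $\PP(B_3\geq h)/w(S)$. Summing over the members of $\A$ and of $\B$ gives
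\begin{equation}
\label{lower}
\E_XQ\geq P\big((1-p)^2|\A|+p^2|\B|\big).
\end{equation}
The theorem follows from (\ref{upper}) and (\ref{lower}).
\end{proof}

We record a consequence. If $\A$ and $\B$ are both non-empty then $0<p<1$, and $(1-p)^2|\A|+p^2|\B|\geq2p(1-p)\sqrt{|\A||\B|}$. So whenever $P>0$, Theorem \ref{general} gives
\begin{equation}
\label{product}
\sqrt{|\A||\B|}\leq\frac{1}{P}\left(\sqrt{1+L}+\frac{\sqrt{2q}}{1-q}\right)^2 s.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to choose the parameters. We do so in a form that will also serve in the next section.

\begin{lemma}
\label{parameters}
For each $K\geq0$ there are constants $P_K>0$ and $L_K$ with the following property. For every $r$, if $q=1/2$ and $n=\max\{r,\lceil2r-K\sqrt r\,\rceil\}$, then $h$ and $k$ can be chosen so that $P\geq P_K$ and $L\leq L_K$.
\end{lemma}

Take $K=0$ and $C=(\sqrt{1+L_0}+2)^2/P_0$. Then (\ref{product}) gives (b), and (a) is the case $\B=\A$. Theorem \ref{general} with $\B=\emptyset$ gives $(1-p)^2|\A|\leq2Cp(1-p)s$, which implies (c).
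\end{proof}

We turn to the lemmas. We shall use the following familiar inequality (see \cite{BOR}). If $\K$ is hereditary and $\mu(\K)\geq m$, then
\begin{equation}
\label{LYM}
(j+1)|\K^{(j+1)}|\geq(m-j)|\K^{(j)}|.
\end{equation}
It holds because every member of size $j$ lies in at least $m-j$ members of size $j+1$.

\begin{proof}[Proof of Lemma \ref{weights}]
If $S\subseteq S'$ then $\G(S')\subseteq\G(S)$, and $\min\{j,r-|S'|\}\leq\min\{j,r-|S|\}\leq k$ for $h\leq j\leq k$. By (\ref{LYM}) with $m=2k$, the numbers $|\G(S)^{(i)}|$ are non-decreasing for $0\leq i\leq k$. Hence each term in the definition of $w$ is decreasing.

Fix $v\in Z$. Summed over all $S\ni v$, the $j$th term counts distinct sets $B=S\cup Y\in\HH$ that contain $v$. Each of them either has size $r$, or has size less than $r$ and satisfies $|B\cap X|=j$. A set of the second kind is counted for only one value of $j$. Therefore
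\[
\sum_{S\ni v}w(S)\leq|\HH_v^{(r)}|+\frac{1}{k-h+1}\sum_{l=1}^{r-1}|\HH_v^{(l)}|.
\]
The maximal members of $\{B\setminus\{v\}:v\in B\in\HH\}$ have size at least $n-1$. So (\ref{LYM}) gives $|\HH_v^{(l)}|/\binom{n-1}{l-1}\leq|\HH_v^{(r)}|/\binom{n-1}{r-1}$ for $1\leq l\leq r$, and the result follows.
\end{proof}

The next proof is the trace argument of Ellis, Filmus and Friedgut \cite{EFF}, which rests on the ideas of Chang, Liu and Liu \cite{CLL}. We apply it to a function that need not be balanced.

\begin{proof}[Proof of Lemma \ref{spectral}]
Let $\D\subseteq2^Z$ be hereditary and let $W$ be the span of the functions $\chi_S$ with $S\in\D$. Consider the self-adjoint operator on $W$ that multiplies by $\phi-\theta$ and then projects orthogonally onto $W$. In the orthonormal basis $(\chi_S)$ its diagonal entries are zero and its other entries are $\hat\phi(S\triangle S')$.

For $S\in\D$, the functions $z\mapsto\one[S\subseteq z]$ and $z\mapsto\one[S\cap z=\emptyset]$ depend only on $z\cap S$, so they lie in $W$. Those of the first kind with $S\in\U^+$ are linearly independent eigenvectors with eigenvalue $1-\theta$. Those of the second kind with $S\in\U^-$ are linearly independent eigenvectors with the different eigenvalue $-\theta$. The sum of the squares of the eigenvalues equals the sum of the squares of the entries, so
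\[
(1-\theta)^2|\U^+\cap\D|+\theta^2|\U^-\cap\D|\leq\sum_{T\neq\emptyset}\hat\phi(T)^2\,|\{S\in\D:S\triangle T\in\D\}|.
\]
Choose a point $v_T$ in each non-empty $T$, independently of $\D$. Exactly one of $S$ and $S\triangle T$ contains $v_T$, so the last cardinality is at most $2|\{S\in\D:v_T\in S\}|$.

Apply this to $\D=\{S:w(S)>t\}$ and integrate over $t>0$. The left side becomes the left side of the required inequality. The right side becomes at most $2s'\sum_{T\neq\emptyset}\hat\phi(T)^2=2s'\theta(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sampler}]
If $y=0$ we output $\emptyset$ without making any query, so suppose that $y\geq1$. Let $N(T)$ be the number of members of $\K^{(y)}$ that contain $T$. For $T\in\K$ with $|T|=t<y$ we have $N(T)>0$, and for $v\in X\setminus T$ we define
\[
\rho(T,v)=\frac{m-t}{y-t}\cdot\frac{N(T\cup\{v\})}{N(T)}.
\]
Double counting gives $\sum_v\rho(T,v)=m-t$.

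We claim that $\rho(T,v)\leq1$. We may assume that $T\cup\{v\}\in\K$. Let $\mc{J}$ consist of the sets $R$ that are disjoint from $T\cup\{v\}$ and satisfy $R\cup T\cup\{v\}\in\K$. Then $\mu(\mc{J})\geq m-t-1$ and $N(T\cup\{v\})=|\mc{J}^{(y-t-1)}|$. By heredity and (\ref{LYM}),
\[
N(T)-N(T\cup\{v\})\geq|\mc{J}^{(y-t)}|\geq\frac{m-y}{y-t}\,N(T\cup\{v\}),
\]
which proves the claim.

We now use the standard construction of a jump process from exponential clocks. Give the points $v\in X$ independent exponential thresholds $\xi_v$ of mean $1$, and give each point a clock that starts at zero. Begin with $T=\emptyset$. The clock of each $v\notin T$ runs at speed $\rho(T,v)$, and $v$ joins $T$ when its clock reaches $\xi_v$. The process ends when $|T|=y$. Let $Y$ be the final set and let $\tau$ be the finishing time.

The exponential distribution is memoryless. So, given the history up to arrival at a set $T$ of size $t$, the time spent there is exponential with rate $m-t$, and independently the next point is $v$ with probability $\rho(T,v)/(m-t)$. Multiplying these probabilities, we see that each ordering of each member of $\K^{(y)}$ occurs with probability $1/(y!\,|\K^{(y)}|)$. Thus $Y$ is uniform on $\K^{(y)}$. Moreover $\tau$ is independent of $Y$ and is a sum of independent exponentials with rates $m,m-1,\ldots,m-y+1$. This is the distribution of the $y$th smallest of $m$ independent exponentials of mean $1$, so
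\begin{equation}
\label{time}
\PP(\tau\leq\log2)=\PP(\mathrm{Bin}(m,1/2)\geq y).
\end{equation}

The algorithm simulates this process up to time $\log2$. Using its own randomness, it draws independent variables $\xi_v'$, each exponential of mean $1$ conditioned to be at most $\log2$. For the analysis, put $\xi_v=\xi_v'$ if $v\in u$, and otherwise let $\xi_v$ be $\log2$ plus a further independent exponential of mean $1$. These thresholds have the required joint distribution.

When the clock of $v$ reaches $\xi'_v$, the algorithm queries $v$, and it adds $v$ to $T$ if $v\in u$. Since all speeds are at most $1$, no point outside $u$ reaches its threshold by time $\log2$. The simulation is therefore exact. The algorithm outputs $Y$ if $\tau\leq\log2$, in which case $Y\subseteq u$, and otherwise it fails. Part (a) follows from (\ref{time}).

Whether $v$ is queried is determined by the algorithm's own randomness and by $u\setminus\{v\}$. The probability that $v$ is queried is therefore twice the probability that it is queried and lies in $u$. The latter event implies that $v$ belongs to the final set $Y$ of the full process. As $Y$ is uniform, this proves (b).
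\end{proof}

The following argument is due to Schramm and Steif \cite{SS}. We include it because we need the query probabilities of the individual points, rather than their maximum.

\begin{proof}[Proof of Lemma \ref{reveal}]
Let $J$ be the set of queried points. Given the run, $u\setminus J$ is a uniformly random subset of $X\setminus J$. Let $\psi^*$ be the function on $2^{X\setminus J}$ obtained by substituting the answers into $\psi$, and let $\bar\psi$ be its mean. Since $\psi$ has no terms of degree above $d$, the coefficient of $\chi_T$ in $\psi^*$ is $\hat\psi(T)$ for every $d$-set $T$ disjoint from $J$. By Parseval's identity,
\[
\sum_{|T|=d}\hat\psi(T)^2=\E\|\psi^*\|^2\geq\E[\bar\psi^2]+\sum_{|T|=d}\hat\psi(T)^2\,\PP(T\cap J=\emptyset).
\]
Hence
\[
\E[\bar\psi^2]\leq\sum_{|T|=d}\hat\psi(T)^2\,\PP(T\cap J\neq\emptyset)\leq\sum_{|T|=d}\hat\psi(T)^2\sum_{v\in T}\delta(v).
\]
As $E$ is determined by the run, $\E[\psi(u)\one_E]=\E[\bar\psi\one_E]$. The Cauchy--Schwarz inequality finishes the proof.
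\end{proof}

\begin{proof}[Proof of Lemma \ref{parameters}]
For large $r$ take $h=\lfloor r/2\rfloor$ and $k=h+\lfloor\sqrt r\rfloor$. Then $\PP(B_3\geq h)\geq1/2$. By the central limit theorem, as $r\to\infty$,
\[
\PP(B_1\leq h,\ B_1+B_2\geq2k)\to\PP(N_1\leq0,\ N_1+N_2\geq K+4)>0,
\]
where $N_1$ and $N_2$ are independent standard normal variables. Also $r-1$ is within $O_K(\sqrt r\,)$ of $(n-1)/2$, so Stirling's formula gives
\[
L\leq\frac{2^{n-1}}{\sqrt r\,\binom{n-1}{r-1}}=O_K(1).
\]
This deals with all but finitely many $r$. For the rest take $h=k=0$, so that $P=2^{-r}>0$.
\end{proof}

\section{The Erd\H os-Ko-Rado bound near the threshold}

We next examine how the factor depends on $\mu-2r$. The relevant scale is $\sqrt r$.

\begin{theorem}
\label{window}
Let $\HH$ be hereditary and let $\A,\B\subseteq\HH^{(r)}$ be cross-intersecting.
\begin{itemize}
\item[(a)] There is an absolute constant $C'$ such that, if $K\geq1$ and $\mu(\HH)\geq2r+K\sqrt r$, then
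\[
\sqrt{|\A||\B|}\leq(1+C'K^{-1/3})\,s_r(\HH).
\]
\item[(b)] For each $K\geq0$ there is a constant $C_K$ such that, if $\mu(\HH)\geq\max\{r,2r-K\sqrt r\}$, then
\[
\sqrt{|\A||\B|}\leq C_K\,s_r(\HH).
\]
\end{itemize}
In particular the same bounds hold for $|\A|$ when $\A$ is intersecting.
\end{theorem}

\begin{theorem}
\label{sharp}
Let $n=2r-K\sqrt r$ be an integer with $n\geq r$, where $K$ exceeds a sufficiently large absolute constant. There is a graph whose maximal independent sets all have size $n$, and whose family $\HH$ of independent sets contains an intersecting family $\A\subseteq\HH^{(r)}$ with
\[
|\A|\geq\frac{K^2}{100\log K}\,s_r(\HH).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{window}]
Part (b) follows from (\ref{product}) and Lemma \ref{parameters}.

In part (a) we may assume that $K$ is large, by Theorem \ref{main}. Put
\[
D=\lceil K\sqrt r\,\rceil,\quad n=2r+D,\quad q=K^{-2/3},
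\]
\[
h=\lfloor qr+qD/8\rfloor,\quad k=\lfloor qr+qD/4\rfloor.
\]
Then $k-h+1\geq qD/8$ and $2k\leq qn-qD/2$. Chebyshev's inequality gives
\[
\PP(B_1>h)\leq\frac{64r}{qD^2},\quad
\PP(B_1+B_2<2k)\leq\frac{4n}{qD^2},\quad
\PP(B_3<h)\leq\frac{16n}{qD^2}.
\]
Since $n/D^2\leq3/K$, it follows that $P=1-O(K^{-1/3})$.

For $l<r$ the ratio $\binom{n-1}{l-1}/\binom{n-1}{r-1}$ decreases with $n$. Using $\binom{2r-1}{r-1}\geq4^{r-1}/\sqrt r$, we obtain
\[
L\leq\frac{8}{qD}\cdot\frac{4^{r-1}}{\binom{2r-1}{r-1}}\leq\frac{8\sqrt r}{qD}\leq8K^{-1/3}.
\]
Finally $\sqrt{2q}/(1-q)=O(K^{-1/3})$. Substituting these estimates into (\ref{product}) proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $t=\lfloor K^2/(16\log K)\rfloor$ and $b=\lfloor n/t\rfloor$. As $K$ is large and $K\leq\sqrt r$, we have $3\leq t\leq n$, and so $b\geq n/(2t)$. Take the following pairwise disjoint \emph{blocks} of vertices, with indices in $\{1,\ldots,t\}$:
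\begin{itemize}
\item a block $X_{ij}$ of size $b$ for each $2$-set $\{i,j\}$;
\item a block $Y_{i,l}$ of size $n-(t-1)b\geq b$ for each $i$ and $l$;
\item a block $Z_{ijk}$ of size $n-3b$ for each $3$-set $\{i,j,k\}$.
\end{itemize}
Call the $n$-sets
\[
M_{i,l}=Y_{i,l}\cup\bigcup_{j\neq i}X_{ij}\qquad\text{and}\qquad Z_{ijk}\cup X_{ij}\cup X_{ik}\cup X_{jk}
\]
\emph{special}, and join two vertices if no special set contains both.

Every independent set lies in a special set. Indeed, a vertex of a $Y$-block or a $Z$-block belongs to only one special set. If an independent set meets only $X$-blocks, then their index pairs meet one another, so they have a common element or form a triangle. Hence the special sets are exactly the maximal independent sets. Each vertex lies in fewer than $3t$ of them, so $s_r(\HH)\leq3t\binom nr$.

Let $\A$ consist of the $r$-sets that lie in some $M_{i,l}$ and contain more than half of each of its $t$ blocks. Any two of the sets $M_{i,l}$ share a block, so $\A$ is intersecting. Members arising from different pairs $(i,l)$ are distinct, because they meet different $Y$-blocks.

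Write $r/n=1/2+\eta$, where $\eta=K\sqrt r/(2n)$. By Hoeffding's inequality for sampling without replacement \cite{HOE}, a uniformly random $r$-subset of $M_{i,l}$ contains at most half of a given block with probability at most
\[
\exp(-2\eta^2b)\leq\exp\big(-K^2/(8t)\big)\leq K^{-2}.
\]
Since $tK^{-2}\leq1/2$, we conclude that $|\A|\geq\frac12t^2\binom nr\geq\frac t6\,s_r(\HH)$. This gives the stated bound for large $K$.
\end{proof}

\section{The Erd\H os-Ko-Rado bound for weighted families}

The proof of Theorem \ref{general} can be carried out for several families and several levels at once. Let $\HH_1,\ldots,\HH_t$ be hereditary families on $V$, let $r_1,\ldots,r_t$ be positive integers, and let $c_1,\ldots,c_t\geq0$. Define the \emph{weight} of a family $\A\subseteq2^V$ by
\[
\omega(\A)=\sum_{i=1}^tc_i\,|\A\cap\HH_i^{(r_i)}|,
\]
and let $s_\omega=\max_{v\in V}\omega(\{A\subseteq V:v\in A\})$. Taking all the $\HH_i$ equal gives an arbitrary union of levels of one hereditary family, which is the setting of Borg's original formulation \cite{BOR}.

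\begin{theorem}
\label{weighted}
Suppose that $\mu(\HH_i)\geq2r_i$ for every $i$. If $\A\subseteq2^V$ is intersecting then $\omega(\A)\leq Cs_\omega$, where $C$ is the constant in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Define $f$ and $p$ from $\A$ as before, and take $\B=\A$ and $q=1/2$. For each $i$, choose $h_i$ and $k_i$ by Lemma \ref{parameters} with $K=0$ and $r=r_i$. Given $X$, construct the function $w_i$, the family $\mc{S}_i$ and the algorithms from $\HH_i$, as in the proof of Theorem \ref{general}.

By Lemma \ref{weights}, the function $w=\sum_ic_iw_i$ is decreasing and satisfies $\sum_{S\ni v}w(S)\leq(1+L_0)s_\omega$ for all $v\in Z$. Replace each sum over $S\in\mc{S}$ with weights $w(S)$ by the sum over pairs $(i,S)$, $S\in\mc{S}_i$, with weights $c_iw_i(S)$. Adding the first inequality of (\ref{queries}) over $i$, with coefficients $c_i$, shows that the total weighted query probability of each point of $X$ is at most $2s_\omega$.

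These are the only properties of the weights used in deriving (\ref{upper}), so that inequality holds with $s=s_\omega$ and $L=L_0$. Adding (\ref{lower}) over $i$ in the same way, we obtain
\[
P_0\big((1-p)^2+p^2\big)\omega(\A)\leq2p(1-p)s_\omega\big(\sqrt{1+L_0}+2\big)^2.
\]
Since $2p(1-p)\leq(1-p)^2+p^2$, it follows that $\omega(\A)\leq Cs_\omega$.
\end{proof}

\end{document}
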